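\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{yano}{Yano's Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand\bz{{\mathbb Z}}
\newcommand\bc{{\mathbb C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}

\title[Yano's conjecture for distinct eigenvalues]{A short proof of Yano's conjecture for plane branches with distinct monodromy eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yano's conjecture predicts the $b$-exponents of a plane branch that is generic in its equisingularity class. Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle-Hern\'andez proved it for branches with two Puiseux pairs and distinct monodromy eigenvalues. We give an elementary proof, valid for any number of pairs. It consists of integrating the Bernstein functional equation over a torus and computing one beta integral.
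\end{abstract}

\maketitle

\section*{Introduction}

The topology of a plane branch does not determine its Bernstein polynomial. In 1982 Yano \cite{Y82} proposed a formula for the roots that occur for a generic branch of given topological type. The purpose of this paper is to give a short proof of his formula when the monodromy has distinct eigenvalues.

Let $f\in\cO:=\bc\{x,y\}$ be a singular irreducible germ with Milnor number $\mu$. Its Bernstein polynomial $b_f(s)$ is the monic polynomial of least degree such that
\begin{equation}\label{eq:bernstein}
P(s)\cdot f^{s+1}=b_f(s)f^s
\end{equation}
for some differential operator $P(s)$ with coefficients in $\cO[s]$. Put $\tilde b_f(s):=b_f(s)/(s+1)$. Let $H'':=\Omega^2/df\wedge d\cO$ be the Brieskorn lattice and $\tilde H'':=\sum_{k\geq0}(\partial_tt)^kH''$ its saturation. By a theorem of Malgrange \cite{M75}, $\tilde b_f$ is the minimal polynomial of $-\partial_tt$ on the $\mu$-dimensional space $\tilde H''/t\tilde H''$. The \emph{$b$-exponents} $\alpha_1,\dots,\alpha_\mu$ are the eigenvalues of $\partial_tt$ on this space, counted with multiplicity.

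Let $(n,\beta_1,\dots,\beta_g)$ be the characteristic sequence of $f$, so $n<\beta_1<\dots<\beta_g$. Set $e_0:=n$, $R'_0:=n$, $r'_0:=2$ and, for $1\le k\le g$,
\begin{gather*}
e_k:=\gcd(e_{k-1},\beta_k),\qquad
N_k:=e_{k-1}\beta_k+\sum_{h=1}^{k-1}(e_{h-1}-e_h)\beta_h,\\
R_k:=\frac{N_k}{e_k},\qquad r_k:=\frac{n+\beta_k}{e_k},\qquad
R'_k:=\frac{N_k}{e_{k-1}},\qquad r'_k:=\left\lfloor\frac{n+\beta_k}{e_{k-1}}\right\rfloor+1.
\end{gather*}
Yano's generating series is
\begin{equation}\label{eq:yano}
R(t):=t+\sum_{k=1}^g t^{r_k/R_k}\frac{1-t}{1-t^{1/R_k}}
-\sum_{k=0}^g t^{r'_k/R'_k}\frac{1-t}{1-t^{1/R'_k}}.
\end{equation}

\begin{yano}
The equality $t^{\alpha_1}+\dots+t^{\alpha_\mu}=R(t)$ holds on an open dense subset of the $\mu$-constant stratum of a versal deformation of $f$.
\end{yano}

Cassou-Nogu\`es \cite{CN88} settled the case $g=1$, and Lichtin \cite{Li89} showed that the numbers $-r_k/R_k$ are always roots of $b_f$. Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle-Hern\'andez \cite{ACLM} proved the conjecture for $g=2$ and distinct eigenvalues. They continue real integrals meromorphically and treat four families of candidate roots separately. They use Schneider's transcendence theorem to control boundary terms, and Varchenko's semicontinuity theorem to pass from special to generic germs.

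Blanco \cite{B19} extended this result to all $g$. He computes the residues of $|f|^{2s}$ on an embedded resolution, deforms Teissier's monomial curve, and applies a theorem of Loeser comparing poles with roots; see also \cite{BG26}. In \cite{B21} he treats the conjecture with no hypothesis on the eigenvalues, using asymptotic expansions of periods, semistable reduction, a result of Deligne and Mostow, and semicontinuity.

We prove the conjecture for all $g$ when the eigenvalues are distinct (Theorem~\ref{thm:main}), with none of these tools. To each exponent $\alpha$ of $R(t)$ we attach a torus on which $f^{-\alpha}$ is single valued, and we integrate \eqref{eq:bernstein} over it at $s=-\alpha$. The torus is compact and has no boundary, so there is nothing to regularize and there are no boundary terms. The outcome is $b_f(-\alpha)\,Q=0$, where $Q$ is a Laurent polynomial in the Puiseux coefficients of $f$. A single computation, the same for all $\alpha$, shows that $Q$ is not identically zero. Apart from classical facts on Puiseux series and versal deformations, we quote only Malgrange's theorem and A'Campo's formula, and these serve only to count the roots at the end.

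Several ingredients come from earlier work. Detecting roots by integration over cycles goes back to Malgrange \cite{M74}, and was developed for curves by Loeser \cite{Lo88} and Lichtin \cite{Li89}. Tan \cite{T26} evaluates the functional equation at $s=-\alpha$ and integrates over a tube when the integrand has a simple pole, which here is the case $\alpha=r_k/R_k$; see also \cite[\S7]{E26}. The idea that a residue is linear in a well-chosen parameter, with a beta value as coefficient, is in \cite{CN88,ACLM}; compare \cite{B19,AM26}. Our contribution is to use the torus for poles of higher order and to take the Puiseux coefficients as parameters. The factorization of $f$ then replaces both the resolution and the semigroup.

Section~\ref{sec:int} contains the beta integral and Section~\ref{sec:cand} lists the exponents of $R(t)$. Section~\ref{sec:res} constructs the polynomials $Q$, Section~\ref{sec:bern} relates them to $b_f$, and Section~\ref{sec:main} proves the theorem. The appendix, which is independent of the proof, shows that the hypothesis on the eigenvalues cannot simply be deleted. Its example conflicts with the unrestricted statement in \cite{B21}.

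\numberwithin{equation}{section}

\section{A contour integral}\label{sec:int}

Let $p\geq2$ be an integer and $\xi:=\exp(2\pi i/p)$. Let $\gamma$ be the following figure-eight loop in $\{z\in\bc\mid z^p\neq1\}$. It leaves $0$ along the radius towards $1$, makes a small counterclockwise turn around $1$, and returns to $0$. It then does the same with $\xi$, turning clockwise. The function $1-z^p$ has winding number zero along $\gamma$. Hence each complex power of it, started with the value $1$, is single valued along the parametrized loop.

\begin{lemma}\label{lem:beta}
Let $l$ be an integer with $0<l<p$, and let $\sigma\in\bc$ satisfy $p\sigma\notin\bz$. Then
\[
\int_\gamma z^{l-1}(1-z^p)^{\sigma-1}\,dz\neq0.
\]
\end{lemma}

\begin{proof}
Put $\theta:=\exp(2\pi i\sigma)$. If $\Re\sigma>0$ we may shrink the two turns to points. The four radii then contribute $1$, $-\theta$, $\theta\xi^l$ and $-\xi^l$ times the integral over $[0,1]$, which is a beta integral. The total is
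\[
(1-\theta)(1-\xi^l)\,\frac{\Gamma(l/p)\,\Gamma(\sigma)}{p\,\Gamma(\sigma+l/p)}.
\]
The integral over $\gamma$ is entire in $\sigma$, so this formula holds for all $\sigma\notin\bz$. If $p\sigma\notin\bz$, neither $\sigma$ nor $\sigma+l/p$ is an integer, and no factor vanishes.
\end{proof}

\section{Candidate roots}\label{sec:cand}

For $1\le k\le g$ let $\rho_k:=r_k/R_k=(n+\beta_k)/N_k$ and
\[
B_k:=\{\alpha\in[\rho_k,\rho_k+1)\mid R_k\alpha\in\bz,\ R'_k\alpha\notin\bz,\ e_{k-1}\alpha\notin\bz\}.
\]
The following description of Yano's series is known \cite{ACLM,B19}. We include a proof for completeness.

\begin{lemma}\label{lem:cand}
$R(t)=\sum_{k=1}^g\sum_{\alpha\in B_k}t^\alpha$.
\end{lemma}

\begin{proof}
For an integer $M\geq1$, the sum of $t^\alpha$ over $\alpha\in\frac1M\bz\cap[\rho_k,\rho_k+1)$ is
\[
S_k(M):=t^{\lceil M\rho_k\rceil/M}\frac{1-t}{1-t^{1/M}}.
\]
For $h<k$, the number $e_{k-1}$ divides both $e_{h-1}-e_h$ and $\beta_h$, so $R'_k\equiv\beta_k \pmod{e_{k-1}}$. Thus $R'_k$ and $e_{k-1}$ have greatest common divisor $e_k$ and least common multiple $R_k$. By inclusion and exclusion,
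\begin{equation}\label{eq:incl}
\sum_{\alpha\in B_k}t^\alpha=S_k(R_k)-S_k(R'_k)-S_k(e_{k-1})+S_k(e_k).
\end{equation}
The first two terms are the terms of index $k$ in \eqref{eq:yano}, because $e_{k-1}\nmid n+\beta_k$.

The number $e_{k-1}\rho_k=(n+\beta_k)/R'_k$ lies in $(1,2)$ if $k=1$. It lies in $(0,1)$ if $k>1$, since then $R'_k\geq\beta_1+\beta_k$. As $e_k\le e_{k-1}/2$, we get $e_k\rho_k\in(0,1)$ for all $k$. Hence $S_k(e_k)=S_{k+1}(e_k)$ for $k<g$. Summed over $k$, the last two terms of \eqref{eq:incl} therefore telescope to $S_g(1)-S_1(n)=t-t^{2/n}(1-t)/(1-t^{1/n})$, which is the rest of \eqref{eq:yano}.
\end{proof}

\begin{cor}\label{cor:count}
We have $\sum_k\#B_k=\mu$. If the monodromy has distinct eigenvalues, the sets $B_k$ are pairwise disjoint.
\end{cor}

\begin{proof}
By A'Campo's formula \cite{AC75} (see also \cite{W04}), the characteristic polynomial of the monodromy is
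\[
(\lambda-1)\prod_{k=1}^g(\lambda^{R_k}-1)\Big/\prod_{k=0}^g(\lambda^{R'_k}-1).
\]
Comparing with \eqref{eq:yano}, its $\mu$ roots are the numbers $\exp(2\pi i\alpha)$, where $\alpha$ runs through the exponents of $R(t)$ with multiplicity. Now apply Lemma~\ref{lem:cand}.
\end{proof}

\section{Residues at the candidate roots}\label{sec:res}

\begin{dfn}
Let $J$ be the set of integers $\nu\geq n$ such that $e_{h-1}\mid\nu$ whenever $\nu<\beta_h$. A convergent series $\varphi(u)=\sum_{\nu\in J}a_\nu u^\nu$ is \emph{admissible} if $a_{\beta_1}\cdots a_{\beta_g}\neq0$. It defines $f_\varphi\in\bc\{x\}[y]$ by
\begin{equation}\label{eq:product}
f_\varphi(u^n,y)=\prod_{\zeta^n=1}\bigl(y-\varphi(\zeta u)\bigr).
\end{equation}
We write $\cA$ for the ring of complex polynomials in the $a_\nu$, $\nu\in J$, and in $a_{\beta_1}^{-1},\dots,a_{\beta_g}^{-1}$.
\end{dfn}

By Puiseux's theorem \cite{W04}, the germs with characteristic sequence $(n,\beta_1,\dots,\beta_g)$ that are not tangent to $x=0$ are exactly the products of a unit and some $f_\varphi$ with $\varphi$ admissible.

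In this section and the next we fix $k$ and $\alpha\in B_k$, and we write
\[
f:=f_\varphi,\quad \beta:=\beta_k,\quad e:=e_k,\quad p:=e_{k-1}/e_k,\quad N:=N_k,\quad j:=N\alpha-n.
\]
Since $N=eR_k=peR'_k$ and $pe\mid n$, the conditions defining $B_k$ become
\begin{equation}\label{eq:j}
\beta\le j<\beta+N,\qquad j\in e\bz,\qquad j\notin pe\bz,\qquad pe\alpha\notin\bz.
\end{equation}
The first two imply $j\in J$, so $a_j$ is one of the variables of $\cA$.

Consider the substitution
\[
(x,y)=\Phi(u,z):=\Bigl(u^n,\ \sum_{\nu<\beta}a_\nu u^\nu+a_\beta u^\beta z\Bigr).
\]
The factors of \eqref{eq:product} are of two kinds. If $\zeta^{pe}=1$, the terms of order less than $\beta$ cancel and
\begin{equation}\label{eq:near}
y-\varphi(\zeta u)=a_\beta u^\beta(z-\zeta^\beta)
\Bigl[1-\sum_{\nu>\beta}\frac{a_\nu}{a_\beta}\,\frac{\zeta^\nu}{z-\zeta^\beta}\,u^{\nu-\beta}\Bigr].
\end{equation}
Here $\zeta^\beta$ runs $e$ times through the $p$-th roots of unity, because $\gcd(\beta,pe)=e$. If $\zeta^{pe}\neq1$, let $h<k$ be the first index with $\zeta^{e_h}\neq1$. Then $\zeta^{\beta_h}\neq1$ and
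\begin{equation}\label{eq:far}
y-\varphi(\zeta u)=(1-\zeta^{\beta_h})\,a_{\beta_h}u^{\beta_h}\,\bigl[1+O(u)\bigr].
\end{equation}
Each $h$ arises from $e_{h-1}-e_h$ values of $\zeta$. Multiplying all the factors gives
\begin{equation}\label{eq:U}
f\circ\Phi=c\,u^N(1-z^p)^e\,U(u,z),
\end{equation}
where $c\neq0$ is independent of $(u,z)$ and $U$ is the product of the square brackets. The function $U$ is holomorphic near $\{u=0,\ z^p\neq1\}$ and $U(0,z)=1$. Its Taylor coefficients in $u$ lie in $\cA[z,(1-z^p)^{-1}]$, and hence so do those of $U^{-\alpha}$.

Since $\Phi^*(dx\wedge dy)=na_\beta u^{n+\beta-1}du\wedge dz$, we obtain
\begin{equation}\label{eq:form}
\Phi^*(f^{-\alpha}dx\wedge dy)=c'\,(1-z^p)^{-e\alpha}\,U^{-\alpha}\,\frac{du\wedge dz}{u^{j-\beta+1}},\qquad c'\neq0.
\end{equation}
We drop $c'$, take the residue at $u=0$ and integrate it over $\gamma$. Writing $[u^d]$ for the coefficient of $u^d$, this defines
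\[
Q_{k,\alpha}:=\int_\gamma(1-z^p)^{-e\alpha}\,[u^{j-\beta}]\,U^{-\alpha}\,dz\ \in\cA.
\]

\begin{prop}\label{prop:nonzero}
The element $Q_{k,\alpha}$ of $\cA$ is not zero.
\end{prop}

\begin{proof}
If $j=\beta$, then $Q_{k,\alpha}=\int_\gamma(1-z^p)^{-e\alpha}dz$, and Lemma~\ref{lem:beta} applies with $l=1$ and $\sigma=1-e\alpha$.

Let $j>\beta$. In the bracket of \eqref{eq:far}, the variable $a_j$ occurs only with the power $u^{j-\beta_h}$, and $j-\beta_h>j-\beta$. So by \eqref{eq:near}, modulo $u^{j-\beta+1}$ the only term of $U$ that involves $a_j$ is
\[
-\frac{a_j}{a_\beta}\,u^{j-\beta}\sum_{\zeta^{pe}=1}\frac{\zeta^j}{z-\zeta^\beta}.
\]
As $U(0,z)=1$, the only such term of $U^{-\alpha}$ is $-\alpha$ times this one. By \eqref{eq:j} and $\gcd(\beta,pe)=e$, we have $j\equiv l\beta\pmod{pe}$ for some $l$ with $0<l<p$. Partial fractions give
\[
\sum_{\zeta^{pe}=1}\frac{\zeta^j}{z-\zeta^\beta}
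=e\sum_{\eta^p=1}\frac{\eta^l}{z-\eta}=-\frac{pe\,z^{l-1}}{1-z^p}.
\]
Therefore
\[
\frac{\partial Q_{k,\alpha}}{\partial a_j}=-\frac{pe\alpha}{a_\beta}\int_\gamma z^{l-1}(1-z^p)^{-e\alpha-1}\,dz,
\]
which is not zero by Lemma~\ref{lem:beta} with $\sigma=-e\alpha$.
\end{proof}

\section{Relation of the residues with the Bernstein polynomial}\label{sec:bern}

\begin{prop}\label{prop:root}
If $\varphi$ is admissible and $f=f_\varphi$, then $b_f(-\alpha)\,Q_{k,\alpha}(\varphi)=0$.
\end{prop}

\begin{proof}
Moving derivatives to the left, write $P(-\alpha)=P_0+\partial_xP_1+\partial_yP_2$, where $P_0\in\cO$ and $P_1,P_2$ are differential operators. By \eqref{eq:bernstein} there is a neighbourhood $W$ of the origin such that, for every local determination of $f^{-\alpha}$ on $W\setminus\{f=0\}$,
\begin{equation}\label{eq:exact}
b_f(-\alpha)\,f^{-\alpha}dx\wedge dy=P_0f\cdot f^{-\alpha}dx\wedge dy+d\chi.
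\end{equation}
Here $\chi:=P_1(f^{1-\alpha})\,dy-P_2(f^{1-\alpha})\,dx$ is $f^{-\alpha}$ times a single-valued holomorphic form on $W\setminus\{f=0\}$.

Choose $\varepsilon>0$ so small that on $\{|u|\le\varepsilon\}\times\gamma$ the function $U$ is holomorphic, $|U-1|<1$, and $\Phi$ takes values in $W$. Let $T$ be the parametrized torus $\{|u|=\varepsilon\}\times\gamma$. By \eqref{eq:U}, $f\circ\Phi$ does not vanish on $T$. Moreover $(f\circ\Phi)^{-\alpha}$ is single valued on $T$, because $N\alpha\in\bz$, because $(1-z^p)^{-e\alpha}$ is single valued along $\gamma$, and because $|U-1|<1$.

Pull \eqref{eq:exact} back by $\Phi$ and integrate over $T$. By \eqref{eq:form}, the left side gives $2\pi i\,c'\,b_f(-\alpha)\,Q_{k,\alpha}(\varphi)$. The term $d\chi$ gives $0$ by Stokes' theorem. Finally, $(P_0f)\circ\Phi$ is divisible by $u^N$, and $N\geq j-\beta+1$ by \eqref{eq:j}. So the remaining term is holomorphic in $u$ on the disc $|u|\le\varepsilon$, and it gives $0$ by Cauchy's theorem.
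\end{proof}

\section{Yano's conjecture for distinct eigenvalues}\label{sec:main}

Let $Q:=\prod_{k=1}^g\prod_{\alpha\in B_k}Q_{k,\alpha}$. Since $\cA$ is a domain, $Q\neq0$ by Proposition~\ref{prop:nonzero}. Call a germ \emph{good} if, in some local coordinates, it is a unit times $f_\varphi$ with $\varphi$ admissible and $Q(\varphi)\neq0$.

We first check that good germs are generic in the sense of the conjecture. Let $(f_\tau)$ be a small representative of a versal deformation of a germ with characteristic sequence $(n,\beta_1,\dots,\beta_g)$, and let $\Sigma$ be its $\mu$-constant stratum. We use two classical facts \cite[Chapter~II]{GLS}. First, the deformation is versal at every point of its base. Second, for $\tau\in\Sigma$ the singularity of $f_\tau$ is a branch with the same characteristic sequence, and its position depends continuously on $\tau$. We translate it to the origin.

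\begin{lemma}\label{lem:generic}
The set of $\tau\in\Sigma$ such that $f_\tau$ is good is open and dense in $\Sigma$.
\end{lemma}

\begin{proof}
Let $\tau_0\in\Sigma$, and choose coordinates in which $f_{\tau_0}=vf_\varphi$ with $v$ a unit.

\emph{Density.} As $Q\neq0$ involves finitely many variables, there is a polynomial $\psi$ such that $\varphi+\psi$ is admissible and $Q(\varphi+\psi)\neq0$. Then $Q(\varphi+\delta\psi)$ is a non-zero rational function of $\delta$, so $vf_{\varphi+\delta\psi}$ is good for all small $\delta\neq0$. By versality this family is induced, up to coordinate changes and units, by an arc through $\tau_0$. The arc lies in $\Sigma$, since the characteristic sequence determines $\mu$.

\emph{Openness.} Suppose $Q(\varphi)\neq0$. For $\tau\in\Sigma$ near $\tau_0$, the Weierstrass polynomial of $f_\tau$ has the form $f_{\varphi_\tau}$ and depends continuously on $\tau$. The order of its discriminant at $x=0$ depends only on the characteristic sequence. By Rouch\'e's theorem, the discriminant therefore has no other zero in a fixed disc. So the $\varphi_\tau$ converge on a fixed disc, and along a fixed small circle they are simple roots of $f_{\varphi_\tau}(u^n,y)$. After replacing $\varphi_\tau(u)$ by a suitable $\varphi_\tau(\zeta u)$, they tend to $\varphi$ uniformly on this circle as $\tau\to\tau_0$. By Cauchy's formula, $Q(\varphi_\tau)\to Q(\varphi)\neq0$.
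\end{proof}

\begin{thm}\label{thm:main}
Consider a characteristic sequence $(n,\beta_1,\dots,\beta_g)$ whose monodromy has distinct eigenvalues or, more generally, whose sets $B_k$ are pairwise disjoint. Then every good germ $f$ satisfies
\[
\tilde b_f(s)=\prod_{k=1}^g\prod_{\alpha\in B_k}(s+\alpha)
\qquad\text{and}\qquad
t^{\alpha_1}+\dots+t^{\alpha_\mu}=R(t).
\]
In particular, Yano's Conjecture holds for this characteristic sequence.
\end{thm}

\begin{proof}
The Bernstein polynomial does not depend on the coordinates. It is also unchanged when $f$ is multiplied by a unit $v$, as one sees by replacing $P(s)$ with $v^sP(s)v^{-s-1}$. So Proposition~\ref{prop:root} gives $b_f(-\alpha)=0$ for all $\alpha\in\bigcup_kB_k$. No such $\alpha$ is an integer, hence $\tilde b_f(-\alpha)=0$.

By Corollary~\ref{cor:count} we have found $\mu$ distinct roots of $\tilde b_f$, which is the minimal polynomial of $-\partial_tt$ on a space of dimension $\mu$. Thus $\tilde b_f$ is the stated product, and it equals the characteristic polynomial. The second formula now follows from Lemma~\ref{lem:cand}, and the last assertion from Lemma~\ref{lem:generic}.
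\end{proof}

\begin{remark}
The main theorem of \cite{ACLM} is the case $g=2$. For the sequence $(n_1n_2,mn_2,mn_2+q)$ we have
\[
R_1=mn_1n_2,\quad R'_1=mn_2,\quad R'_2=mn_1n_2+q,\quad R_2=n_2R'_2,
\]
and $-B_1,-B_2$ are the sets called $A_1,A_2$ there. Either of the conditions $\gcd(q,n_1)=1$ and $\gcd(q,m)=1$ makes them disjoint. Indeed, for $\alpha\in B_1\cap B_2$ the denominator of $n_2\alpha$ would divide $\gcd(mn_1,q)$, hence $m$ or $n_1$, which the definition of $B_1$ forbids. The generic Bernstein polynomial of \cite{ACLM} is the value of $b_{f_\tau}$ on a dense Zariski open subset of $\Sigma$. That subset contains good germs by Lemma~\ref{lem:generic}, so the theorem computes this polynomial.
\end{remark}

\appendix
\section{An example with multiple eigenvalues}

The first paragraph of the proof of Theorem~\ref{thm:main} needs no hypothesis on the $B_k$, so every exponent of $R(t)$ is a $b$-exponent of every good germ. When the $B_k$ overlap, however, the multiplicities may differ from those of $R(t)$. The following example is incompatible with the conjecture in the unrestricted form stated in \cite{B21}. We have not traced the discrepancy to a particular step of that paper.

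\begin{prop}
For the characteristic sequence $(30,70,91)$, the coefficient of $t^{11/210}$ in $R(t)$ is $2$. For every germ with this sequence, $11/210$ occurs at most once among the $b$-exponents.
\end{prop}

\begin{proof}
Here $(r_1,R_1)=(10,210)$ and $(r_2,R_2)=(121,2310)$, so $r_2/R_2=11/210$. None of $R'_0=30$, $R'_1=70$, $R'_2=231$ is a multiple of $210$. This proves the first claim.

The monodromy of a branch has finite order \cite{Le72}. Hence, for $\omega\in\Omega^2$, the class of $\omega/df$ in the cohomology of the Milnor fibre $f=t$ has an expansion $\sum_{\alpha>0}c_\alpha(\omega)t^{\alpha-1}$ without logarithms, where the $c_\alpha(\omega)$ are flat multivalued sections. We use two standard facts \cite[Part~III]{AGV}.
\begin{enumerate}
\item These expansions embed $H''$ in the space of all convergent single-valued series of this form. The image contains every series of sufficiently high order, and $\partial_tt$ multiplies the term of index $\alpha$ by $\alpha$.
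\item We have $c_\alpha(\omega)=0$ if $\alpha<(1+\ord_E\omega)/\ord_Ef$ for every component $E$ of the total transform of $f=0$ in an embedded resolution.
\end{enumerate}
By (1), $\tilde H''$ contains each term of each of its elements. So $\tilde H''/t\tilde H''$ is graded by $\alpha$, and the multiplicity of $\alpha$ as a $b$-exponent is at most $\dim c_\alpha(\Omega^2)$.

The multiplicity sequence of the branch consists of $30$ twice, $10$ five times and $1$ ten times. If $\omega$ vanishes at the origin, the quotients in (2) for the seventeen exceptional curves are therefore at least
\[
\frac3{30},\ \frac4{60},\ \frac5{70},\ \frac9{140},\ \frac{13}{210},\ \frac{14}{220},\ \frac{15}{230},
\quad\text{and}\quad\frac{15h+1}{231h}\quad(1\le h\le10).
\]
For the strict transform the quotient is at least $1$. All these numbers exceed $11/210$. Thus $c_{11/210}(\Omega^2)$ is spanned by $c_{11/210}(dx\wedge dy)$, and has dimension at most one.
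\end{proof}

\end{document}
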